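\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bt}{{\bm t}}
\newcommand{\bs}{{\bm s}}
\newcommand{\be}{{\bm e}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bc}{{\bm c}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bsig}{{\bm \sigma}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\s}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large\bf The star-triangle relation, Cauchy's formula,\\[1mm] and the lens hyperbolic sum/integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.8cm
\centerline{\bf Abstract}
\vskip 0.2cm
\noindent
This paper gives a short direct proof of the hyperbolic hypergeometric sum/integral identity of Gahramanov and Kels, for the full range of its variables, and hence of the associated star-triangle relation. The proof uses one contour shift with two elementary kernels. A cotangent kernel shows that on a certain hyperplane the identity is Cauchy's integral formula. A sine kernel shows that the ratio of the two sides is doubly periodic along a line meeting this hyperplane, and Liouville's theorem completes the argument. No limit of the variables is taken, and no information on the poles, zeros or residues of the lens gamma function is needed.

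\tableofcontents

\section{Introduction}

The gauge/YBE correspondence \cite{Spi10,Yam} turns dualities of supersymmetric gauge theories into solutions of the Yang-Baxter equation. In its basic examples, the duality and the star-triangle relation are two readings of the same beta integral. For the squashed lens space $S_b^3/\mathbb{Z}_r$ this integral was found by Gahramanov and Kels \cite{GK}. It depends on six complex and six integer variables, and combines an integration with a sum over $\mathbb{Z}_r$. It equates the partition functions of two three-dimensional $\mathcal N=2$ theories, and it gives an integrable lattice model with continuous and discrete spins. For $r=1$ it is the hyperbolic beta integral proved by Stokman \cite{Sto}.

The original proof \cite{GK} starts from the elliptic sum/integral of Kels \cite{Kels}, and controls its hyperbolic limit with estimates of Rains \cite{RainsLim}. A direct proof, valid for general lens spaces, was later given by Sarkissian and Spiridonov \cite{SS}, and this is the work closest to the present paper. It follows Spiridonov's short proof of the elliptic beta integral \cite{SpiShort}, whose method also underlies \cite{Kels} and the recent paper \cite{CGS}. In this method one variable is eliminated, and an explicit telescoping function is supplied and checked by means of a rational identity in six variables. The poles of that function, which come from both poles and zeros of gamma functions, are located so that the contour may be moved. A density argument for incommensurate periods then shows that the ratio of the two sides is constant. The constant is computed by a separate residue calculation, in a limit where poles pinch the contour.

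Here the identity of \cite{GK} is proved with less. The starting point is that, when two of the six variables add up to a period, the sum/integral is the Cauchy integral of a function holomorphic in a strip. This evaluates it exactly on a hyperplane, normalisation included, so no pinching is required. The same contour shift with another kernel gives the difference equations, and the only algebra involved is that a polynomial of degree one is determined by two values. There is no telescoping function to be found and verified. Every gamma function in the shifted integrand stays inside the strip where its defining integral converges, so there are no poles or zeros of gamma functions to be located either.

Several of the ingredients have a history. The plan of showing that the ratio of the two sides is invariant under both periods is that of \cite{SpiShort,SS}. Deriving two-term relations from a contour shift and interpolation is Aomoto's method, which was applied to elliptic beta integrals by Ito and Noumi \cite{IN}, and related arguments with difference operators were given by Rains \cite{RainsTr}. The cotangent kernel inverts a divided difference operator, in the same way as the kernel of Brown and Ismail \cite{BI} inverts the Askey-Wilson operator. The contribution of this paper is the use of that kernel to evaluate the sum/integral on a hyperplane, and the resulting reduction of the proof to a single contour shift.

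Section \ref{sec:identity} states the sum/integral identity and deduces the star-triangle relation from it. The identity is proved in Section \ref{sec:proof}. Appendix \ref{app:functions} derives the properties of the special functions that are used, taking as known only the standard difference equation \eqref{hgdiff} of the ordinary hyperbolic gamma function. Appendix \ref{app:modr} matches the normalisation used here with that of \cite{GK}.

\section{The hyperbolic sum/integral and the star-triangle relation}\label{sec:identity}

\subsection{The lens hyperbolic gamma function}

Let $r$ be a positive integer, let $\re\omega_1,\re\omega_2>0$, and put $Q=2\eta=\omega_1+\omega_2$. Square roots are principal. Bold letters denote pairs $\bx=(z,m)\in\mathbb{C}\times\mathbb{Z}$, which are added componentwise, and $\re\bx$ means $\re z$. For all integers $m$ define
\begin{equation}\label{gammadef}
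\gamma(\bx)=\gamma(z,m)=\Gamma(z+m\omega_1;r\omega_1,Q)\,\Gamma(z+(r-m)\omega_2;r\omega_2,Q)\,,
\end{equation}
where $\Gamma(z;a,b)$ is the hyperbolic gamma function \eqref{hgdef}. The abbreviation $\gamma(\ba\pm\bx)=\gamma(\ba+\bx)\gamma(\ba-\bx)$ is used throughout. Introduce two periods and two linear forms,
\begin{equation}
\be_1=(\omega_1,-1)\,,\quad \be_2=(\omega_2,1)\,,\quad
\theta_1(\bx)=\frac{\pi}{r}\Big(m-\frac{z}{\omega_2}\Big)\,,\quad
\theta_2(\bx)=\frac{\pi}{r}\Big(m+\frac{z}{\omega_1}\Big)\,.
\end{equation}
The letters $k,l$ always stand for $1,2$ in either order, so that $\theta_k(\be_l)=0$.

The following properties are derived in Appendix \ref{app:functions}. The function $\gamma$ is holomorphic in $z,\omega_1,\omega_2$, and non-zero, for $0<\re z<\re Q$. It satisfies
\begin{gather}
\gamma(\bx+\be_k)=2\sin\theta_k(\bx)\,\gamma(\bx)\,,\qquad \gamma(z,m+r)=(-1)^m\gamma(z,m)\,,\label{shift}\\[1mm]
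\gamma(\bx)\,\gamma(\be_k-\bx)=\frac{(-1)^{m+1}}{2\sin\theta_l(\bx)}\,,\qquad \gamma(\be_2)=\sqrt{\omega_2/\omega_1}\,,\label{refl}\\[1mm]
1/\gamma(\pm2\bx)=4\sin2\theta_1(\bx)\,\sin2\theta_2(\bx)\,.\label{measure}
\end{gather}
For $\ba=(a,m_a)$ and $\bb=(b,m_b)$, the substitution $m\to m+r$ multiplies $\gamma(\ba+\bx)\gamma(\bb-\bx)$ by $(-1)^{m_a+m_b+r}$. As $|\im z|\to\infty$,
\begin{equation}\label{decay}
\gamma(\ba+\bx)\,\gamma(\bb-\bx)=O\big(e^{-\lambda(Q-a-b)|\im z|}\big)\,,\qquad
\lambda(w)=\frac{\pi}{r}\re\frac{w}{\omega_1\omega_2}\,.
\end{equation}
This estimate is locally uniform in $a,b,\omega_1,\omega_2$, as long as $\re(a+z)$ and $\re(b-z)$ remain in a compact subset of $(0,\re Q)$. Note that $\lambda(\omega_k)>0$, and that $\sin\theta_k(\bx)=O(e^{\lambda(\omega_k)|\im z|})$ in vertical strips.

\subsection{The sum/integral identity}

The identity to be proved is
\begin{equation}\label{main}
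\frac{1}{2\ii r\sqrt{\omega_1\omega_2}}\sum_{m=0}^{r-1}\int_{-\ii\infty}^{\ii\infty}\!dz\,
\frac{\prod_{j=1}^6\gamma(\bt_j\pm\bx)}{\gamma(\pm2\bx)}
=\prod_{1\leq i<j\leq6}\gamma(\bt_i+\bt_j)\,,
\end{equation}
for any $\bt_j=(t_j,u_j)\in\mathbb{C}\times\mathbb{Z}$ subject to
\begin{equation}\label{balance}
\re t_j>0\,,\qquad \sum_{j=1}^6\bt_j=\be_1+\be_2=(\omega_1+\omega_2,0)\,.
\end{equation}
The integrand is even in $\bx$ and $r$-periodic in $m$, so the terms $m$ and $r-m$ of the sum are equal. The sum may therefore be replaced by $\sum_{m=0}^{\lfloor r/2\rfloor}\varepsilon(m)$, where $\varepsilon(m)=1$ for $m=0,r/2$, and $\varepsilon(m)=2$ otherwise. In this form \eqref{main} is the hyperbolic identity of \cite[Appendix B]{GK}, with the same range of variables (see Appendix \ref{app:modr}).

Write $I(\bt)$ and $P(\bt)$ for the left and right hand sides of \eqref{main}, and $\int d\bx$ for $\sum_{m=0}^{r-1}\int_{-\ii\infty}^{\ii\infty}dz$. By \eqref{measure} and \eqref{decay} the integrand is $O(e^{-2\lambda(Q)|\im z|})$, locally uniformly in the variables. Thus for fixed $u_j$, the functions $I$ and $P$ are holomorphic in $(\omega_1,\omega_2,t_1,\ldots,t_6)$ on the convex domain defined by \eqref{balance} and $\re\omega_k>0$, and $P$ has no zeros there. Their ratio
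\begin{equation}
J(\bt)=I(\bt)/P(\bt)
\end{equation}
is holomorphic, and is symmetric in $\bt_1,\ldots,\bt_6$. Section \ref{sec:proof} shows that $J=1$.

\subsection{Star-triangle relation}

To a spin $\sigma=(x,m)$, with $x\in\mathbb{R}$ and $m\in\{0,\ldots,\lfloor r/2\rfloor\}$, associate the pair $\bsig=(\ii x,m)$. The Boltzmann weights of \cite{GK} may then be written as (see Appendix \ref{app:modr})
\begin{equation}\label{weights}
\begin{gathered}
\w_\alpha(\sigma_i,\sigma_j)=\frac{1}{\kappa(\alpha)}\prod_{\pm,\pm}\gamma\big((\eta-\alpha,0)\pm\bsig_i\pm\bsig_j\big)\,,\\
\s(\sigma)=\frac{\varepsilon(m)}{2r\sqrt{\omega_1\omega_2}\;\gamma(\pm2\bsig)}\,,
\end{gathered}
\end{equation}
where the product has four factors, and $\kappa$ is given by \eqref{kappadef}. For $\re\alpha_j>0$ and $\alpha_1+\alpha_2+\alpha_3=\eta$, they satisfy\footnote{In the preprint \cite{GK} the continuous spin is restricted to $x\geq0$. With this one-spin weight the whole line is needed. For example, when $r=1$ the integrand is even, and the half-line gives half of the right hand side.}
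\begin{equation}\label{str}
\sum_{m_0=0}^{\lfloor r/2\rfloor}\int_{-\infty}^\infty\! dx_0\,\s(\sigma_0)\prod_{j=1}^3\w_{\eta-\alpha_j}(\sigma_j,\sigma_0)
=\w_{\alpha_1}(\sigma_2,\sigma_3)\,\w_{\alpha_2}(\sigma_1,\sigma_3)\,\w_{\alpha_3}(\sigma_1,\sigma_2)\,.
\end{equation}
To obtain this from \eqref{main}, set
\begin{equation}
\bt_{2j-1}=(\alpha_j,0)+\bsig_j\,,\qquad \bt_{2j}=(\alpha_j,0)-\bsig_j\,,\qquad j=1,2,3\,.
\end{equation}
Then $I(\bt)$ is the left hand side of \eqref{str} multiplied by $\prod_j\kappa(\eta-\alpha_j)$, and $P(\bt)$ is the right hand side multiplied by $\prod_j\kappa(\alpha_j)\gamma(2\alpha_j,0)$. These two factors agree by \eqref{kappaeq}.

\section{The sum/integral from a contour shift}\label{sec:proof}

\subsection{The contour shift}\label{sec:shift}

Let $n=4$ or $n=6$, and take $\bs_1,\ldots,\bs_n$ with
\begin{equation}\label{sbalance}
\re\bs_j>0\,,\qquad \bs_1+\cdots+\bs_n=\be_l\,.
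\end{equation}
Put $\theta=\theta_k(\bx)$ and $a_j=\theta_k(\bs_j)$, so that $\sum_ja_j=\theta_k(\be_l)=0$. Then
\begin{equation}\label{Ndef}
\prod_{j=1}^n\sin(a_j+\theta)-\prod_{j=1}^n\sin(a_j-\theta)=\sin2\theta\;N(\sin^2\theta)\,,
\end{equation}
where $N$ is a constant for $n=4$, and a polynomial of degree at most one for $n=6$. Indeed, the left hand side is an odd trigonometric polynomial in $2\theta$, and its terms $e^{\pm\ii n\theta}$ cancel because $\sum_j a_j=0$. It is therefore a multiple of $\sin2\theta$ for $n=4$, and a combination of $\sin2\theta$ and $\sin4\theta$ for $n=6$. Setting $\theta=a_i$ gives (by continuity if $\sin 2a_i=0$)
\begin{equation}\label{Nvalue}
N(\sin^2a_i)=\prod_{j\neq i}\sin(a_i+a_j)\,.
\end{equation}

Now consider, in the strip $0\leq\re z\leq\re\omega_k$, the function
\begin{equation}
W(\bx)=\prod_{j=1}^n\gamma(\bs_j+\bx)\,\gamma(\bs_j+\be_k-\bx)\,.
\end{equation}
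Since $0<\re\bs_j<\re\omega_l$, each argument has real part strictly between $0$ and $\re Q$, so $W$ is holomorphic in the strip. It is $r$-periodic in $m$ because $n$ is even, and it is $O(e^{-(n-2)\lambda(\omega_l)|\im z|})$ by \eqref{decay}. By \eqref{shift} and \eqref{Ndef},
\begin{equation}
W(\bx+\be_k)-W(\bx)=2^n\sin2\theta\;N(\sin^2\theta)\prod_{j=1}^n\gamma(\bs_j\pm\bx)\,.
\end{equation}

Let $K(\bx)$ be a rational function of $e^{2\ii\theta_l(\bx)}$, without poles on $\re z=0$, and such that $KW$ decays exponentially in the strip. Then $K$ is $r$-periodic in $m$, and $K(\bx+\be_k)=K(\bx)$. Hence $\int K(\bx)W(\bx+\be_k)\,d\bx$ is the sum/integral of $KW$ along the right hand edge of the strip, and the residue theorem gives
\begin{equation}\label{key}
2^n\!\int K(\bx)\,\sin2\theta\;N(\sin^2\theta)\prod_{j=1}^n\gamma(\bs_j\pm\bx)\,d\bx
=2\pi\ii\sum_{m=0}^{r-1}\ \sum_{0<\re z<\re\omega_k}\operatorname{Res}\,KW\,.
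\end{equation}
The only poles are those of $K$. This formula will be applied twice.

\subsection{The cotangent kernel}

The first application shows that
\begin{equation}\label{special}
J(\bt)=1\qquad\text{if}\qquad \bt_5+\bt_6=\be_2\,.
\end{equation}
In this case $\bt_1+\cdots+\bt_4=\be_1$, so \eqref{key} applies with $n=4$, $k=2$ and $\bs_j=\bt_j$. Choose
\begin{equation}
\begin{aligned}
K(\bx)&=4\sin2\theta_1(\bx)\,\gamma(\bt_5\pm\bx)\,\gamma(\bt_6\pm\bx)
=\frac{\sin2\theta_1(\bx)}{\sin\theta_1(\bt_5+\bx)\,\sin\theta_1(\bt_5-\bx)}\\
&=\cot\theta_1(\bt_5-\bx)+\cot\theta_1(\bt_6-\bx)\,,
\end{aligned}
\end{equation}
where \eqref{refl} and $\theta_1(\bt_6)=-\theta_1(\bt_5)$ were used. This kernel is bounded as $|\im z|\to\infty$. By \eqref{measure}, the left hand side of \eqref{key} is $32\,\ii r\sqrt{\omega_1\omega_2}\,N\,I(\bt)$.

For $j=5,6$, the poles of $\cot\theta_1(\bt_j-\bx)$ are the points of $\bt_j+\mathbb{Z}\be_2$, with $m$ taken modulo $r$, and the residues are $r\omega_2/\pi$. Only $\bx=\bt_j$ lies in the closed strip, since $0<\re t_j<\re\omega_2$. The right hand side of \eqref{key} is thus $2\ii r\omega_2\,(W(\bt_5)+W(\bt_6))$. Both values of $W$ equal $\prod_{j=1}^4\gamma(\bt_j+\bt_5)\gamma(\bt_j+\bt_6)$, and so
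\begin{equation}\label{cauchy}
8N\,I(\bt)=\sqrt{\omega_2/\omega_1}\;\prod_{j=1}^4\gamma(\bt_j+\bt_5)\,\gamma(\bt_j+\bt_6)\,.
\end{equation}
The square root is $\gamma(\bt_5+\bt_6)$. The remaining six factors of $P(\bt)$ form three pairs whose arguments add up to $\be_1$. Using \eqref{refl}, \eqref{Nvalue} and $u_1+\cdots+u_4=-1$, their product is
\begin{equation}
\prod_{1\leq i<j\leq4}\gamma(\bt_i+\bt_j)=\prod_{j=2}^4\frac{(-1)^{u_1+u_j+1}}{2\sin(a_1+a_j)}=\frac{1}{8N}\,.
\end{equation}
Multiplying \eqref{cauchy} by this finite quantity gives $I(\bt)=P(\bt)$, which is \eqref{special}.

\subsection{The sine kernel}

The second application shows that, for $k=1,2$ and any $\bs_1,\ldots,\bs_6$ satisfying \eqref{sbalance},
\begin{equation}\label{recurrence}
J(\bs_1+\be_k,\bs_2,\bs_3,\ldots,\bs_6)=J(\bs_1,\bs_2+\be_k,\bs_3,\ldots,\bs_6)\,.
\end{equation}
Take $n=6$ and $K=4\sin2\theta_l(\bx)$. This kernel has no poles, and $KW=O(e^{-2\lambda(\omega_l)|\im z|})$. With $\xi=\sin^2\theta$, equation \eqref{key} becomes
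\begin{equation}\label{null}
\int N(\xi)\,\rho(\bx)\,d\bx=0\,,\qquad \rho(\bx)=\frac{\prod_{j=1}^6\gamma(\bs_j\pm\bx)}{\gamma(\pm2\bx)}\,.
\end{equation}
For $i=1,2$ put $\xi_i=\sin^2a_i$, and let $I_i$ and $P_i$ be the values of $I$ and $P$ when $\be_k$ is added to $\bs_i$. By \eqref{shift} and \eqref{Nvalue}, the integrand of $I_i$ is
\[
4\sin(a_i+\theta)\sin(a_i-\theta)\,\rho(\bx)=4(\xi_i-\xi)\,\rho(\bx)\,,
\]
while $P_i=32N(\xi_i)P(\bs)$, where $P(\bs)$ is finite. Since $N$ has degree at most one,
\begin{equation}
N(\xi_2)(\xi_1-\xi)-N(\xi_1)(\xi_2-\xi)=(\xi_1-\xi_2)\,N(\xi)\,.
\end{equation}
Integrating against $\rho$ and using \eqref{null} gives $N(\xi_2)I_1=N(\xi_1)I_2$. Hence $P_2I_1=P_1I_2$, which is \eqref{recurrence}.

\subsection{The general case}

For fixed $u_j$ the function $J$ is holomorphic on a convex domain. It is therefore enough to prove $J=1$ on the non-empty open subset where
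\begin{equation}\label{open}
\omega_1/\omega_2\notin\mathbb{R}\,,\qquad \re(t_3+t_4+t_5+t_6)<\min(\re\omega_1,\re\omega_2)\,.
\end{equation}
Fix such a point, and put $\bc=\bt_1+\bt_2$, so that $\re\bc>\max(\re\omega_1,\re\omega_2)$. Consider
\begin{equation}
f(\bv)=J(\bv,\bc-\bv,\bt_3,\ldots,\bt_6)\,,\qquad \bv=(v,p)\in\mathbb{C}\times\mathbb{Z}\,,\quad 0<\re v<\re\bc\,.
\end{equation}
This function is holomorphic in $v$. It is $4r$-periodic in $p$, because \eqref{shift} gives $\gamma(z,m+4r)=\gamma(z,m)$. Equation \eqref{recurrence}, with $\bs_1=\bv$ and $\bs_2=\bc-\bv-\be_k$, states that
\begin{equation}\label{periodic}
f(\bv+\be_k)=f(\bv)\,,\qquad 0<\re v<\re\bc-\re\omega_k\,,\qquad k=1,2\,.
\end{equation}

The strip on which $f$ is defined is wider than $\re\omega_1$, so the case $k=1$ extends $f$ holomorphically to $\mathbb{C}\times\mathbb{Z}$. By the identity theorem, the extension retains the periods $\be_2$ and $(0,4r)$. Each $f(\,\cdot\,,p)$ is thus an entire function with the periods $4r\omega_1$ and $4r\omega_2$, and is constant by Liouville's theorem. The period $\be_1$ shows that the constant does not depend on $p$.

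Finally, the point $\bv=\be_2-\bt_3$ lies in the original strip by \eqref{open}. At this point the first and third arguments of $J$ add up to $\be_2$, so \eqref{special} and the symmetry of $J$ give $f(\bv)=1$. Consequently $J(\bt)=f(\bt_1)=1$. This proves \eqref{main} for all variables satisfying \eqref{balance}, and with it the star-triangle relation \eqref{str}. \qed

\section{Conclusion}

The sum/integral \eqref{main} has been derived from two cases of the contour shift \eqref{key}. The case of four variables evaluates it on a hyperplane, and the case of six variables carries this value to all other points. The integer variables enter only through the periods $\be_k$, the linear forms $\theta_k$ and a few signs, so the argument for general $r$ is essentially that for $r=1$.

The extensions to general lens spaces and to half-integer variables \cite{SS} were not considered here. Their gamma functions obey relations of the same shape as \eqref{shift} and \eqref{refl}, and it is natural to expect that the argument adapts to them. Another question is whether a Cauchy formula like \eqref{cauchy} can replace the pinching of contours for beta integrals of higher rank.

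\appendix

\section{Properties of \texorpdfstring{$\gamma(z,m)$ and $\kappa(\alpha)$}{the special functions}}\label{app:functions}

\noindent{\bf The function $\Gamma(z;a,b)$.}

\smallskip
\noindent{\it (i) Definition:} For $\re a,\re b>0$ and $0<\re z<\re(a+b)$, and with $\zeta=2z-a-b$,
\begin{equation}\label{hgdef}
\Gamma(z;a,b)=\exp\int_0^\infty\frac{dw}{w}\left(\frac{\zeta}{2abw}-\frac{\sinh\zeta w}{2\sinh aw\,\sinh bw}\right).
\end{equation}
In this region $\Gamma$ is holomorphic in $z,a,b$, non-zero, and symmetric in $a,b$.

\smallskip
\noindent{\it (ii) Functional equations:} It is standard \cite{Rui,RainsLim} that $\Gamma$ continues meromorphically to all $z\in\mathbb{C}$, with
\begin{equation}\label{hgdiff}
\Gamma(z+a;a,b)=2\sin(\pi z/b)\,\Gamma(z;a,b)\,.
\end{equation}
Omitting the periods from the notation, \eqref{hgdef} gives $\Gamma(z)\Gamma(a+b-z)=1$, and so $\Gamma(a)\Gamma(b)=1$. By \eqref{hgdiff}, $\Gamma(z+a)/\Gamma(z+b)=\sin(\pi z/b)/\sin(\pi z/a)$, and so $\Gamma(a)/\Gamma(b)=a/b$. Therefore $\Gamma(a;a,b)=\sqrt{a/b}$, where the sign is fixed by continuity from $a=b$.

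\smallskip
\noindent{\it (iii) Asymptotics:} Let $h(w)=e^{\zeta w}/(4w\sinh aw\,\sinh bw)$, and let $\delta>0$ be small. Extending the even integrand of \eqref{hgdef} to the real line and moving the contour gives
\begin{equation}
\log\Gamma=-\frac12\Big(\int_{\mathbb{R}+\ii\delta}+\int_{\mathbb{R}-\ii\delta}\Big)h\,dw
=\mp\pi\ii\operatorname*{Res}_{w=0}h-\int_{\mathbb{R}\pm\ii\delta}h\,dw\,.
\end{equation}
The residue is $(3\zeta^2-a^2-b^2)/(24ab)$, and the last integral is bounded as $\im z\to\pm\infty$. Hence
\begin{equation}\label{hgasymp}
\log\Gamma(z;a,b)=\mp\frac{\pi\ii}{2ab}\Big(z-\frac{a+b}{2}\Big)^2+O(1)\,,\qquad \im z\to\pm\infty\,,
\end{equation}
locally uniformly in $a,b$ and $\re z\in(0,\re(a+b))$.

\bigskip
\noindent{\bf The function $\gamma(z,m)$.}

\smallskip
\noindent{\it (i) Functional equations:} Adding $\be_1$ to $\bx$ leaves the first argument in \eqref{gammadef} unchanged, and increases the second by $Q$. Adding $\be_2$ does the opposite. The first equation in \eqref{shift} then follows from \eqref{hgdiff}. Similarly,
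\[
\frac{\gamma(z,m+r)}{\gamma(z,m)}=\frac{\sin(\pi(z+m\omega_1)/Q)}{\sin(\pi(z-m\omega_2)/Q)}=(-1)^m\,.
\]
Reflecting each factor of \eqref{gammadef} gives $\gamma(z,m)\gamma(Q-z,r-m)=1$, or equivalently
\begin{equation}\label{inversion}
\gamma(\bx)\,\gamma(\be_1+\be_2-\bx)=(-1)^m\,.
\end{equation}
Replacing $\bx$ by $\bx+\be_l$ and using \eqref{shift} gives the first equation in \eqref{refl}. A further use of \eqref{shift} gives $\gamma(\pm\bx)=(-1)^m/(4\sin\theta_1(\bx)\sin\theta_2(\bx))$, and hence \eqref{measure}. Finally,
\[
\gamma(\be_2)=\Gamma(Q;r\omega_1,Q)\,\Gamma(r\omega_2;r\omega_2,Q)=\sqrt{\omega_2/\omega_1}\,.
\]

\smallskip
\noindent{\it (ii) Analyticity and asymptotics:} By \eqref{shift} it suffices to take $0\leq m<r$. For $0<\re z<\re Q$, both factors of \eqref{gammadef} then lie in the region of \eqref{hgdef}, so they are holomorphic and non-zero. When their expansions \eqref{hgasymp} are added, the terms proportional to $(m-r/2)(z-\eta)$ cancel, leaving
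\begin{equation}
\log\gamma(z,m)=\mp\frac{\pi\ii\,(z-\eta)^2}{2r\omega_1\omega_2}+O(1)\,,\qquad \im z\to\pm\infty\,.
\end{equation}
The estimate \eqref{decay} follows, because $(a+z-\eta)^2-(b-z-\eta)^2=(a+b-Q)(2z+a-b)$.

\bigskip
\noindent{\bf The function $\kappa(\alpha)$.}

\smallskip
\noindent{\it (i) Definition:} For $|\re\alpha|<\re\eta$, the normalisation of the weights in \cite{GK} is
\begin{equation}\label{kappadef}
\kappa(\alpha)=\exp\int_0^\infty\frac{dw}{w}\left(\frac{\sinh4\alpha w\,\sinh rQw}{2\sinh r\omega_1w\,\sinh r\omega_2w\,\sinh2Qw}-\frac{\alpha}{r\omega_1\omega_2w}\right).
\end{equation}

\smallskip
\noindent{\it (ii) Functional equation:} For $0<\re\alpha<\re\eta$,
\begin{equation}\label{kappaeq}
\kappa(\eta-\alpha)=\kappa(\alpha)\,\gamma(2\alpha,0)\,.
\end{equation}
Indeed, with $\zeta=4\alpha-Q$, the addition formulas for $\sinh$ reduce the logarithms of both $\kappa(\eta-\alpha)/\kappa(\alpha)$ and $\gamma(2\alpha,0)$ to
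\[
\int_0^\infty\frac{dw}{w}\left(\frac{\zeta}{2r\omega_1\omega_2w}-\frac{\sinh\zeta w\,\sinh rQw}{2\sinh r\omega_1w\,\sinh r\omega_2w\,\sinh Qw}\right).
\]

\section{Normalisation and reduction modulo \texorpdfstring{$r$}{r}}\label{app:modr}

In \cite[Appendix B]{GK} the variables $z,t_j,\omega_k$ are $\ii$ times those used here. Their conditions therefore concern imaginary parts, the contour is the real line, and the prefactor is $1/(2r\sqrt{-\omega_1\omega_2})$. Apart from this rotation, the identity there is the folded form of \eqref{main}, with $\gamma$ replaced by
\begin{equation}
\Gamma_h(z,m)=e^{\phi([m])}\,\gamma(z,[m])\,,\qquad \phi(m)=-\frac{\pi\ii}{6r}\,m(m-r)(2m-r)\,,
\end{equation}
where $[m]\in\{0,\ldots,r-1\}$ is the residue of $m$ modulo $r$.

This replacement does not change the identity. Since $\phi(m+r)-\phi(m)=-\pi\ii m^2$, equation \eqref{shift} shows that $\Gamma_h(z,m)=e^{\phi(m)}\gamma(z,m)$ for every integer $m$. The condition $\sum_ju_j=0$ gives
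\[
\sum_{i<j}(u_i+u_j)^2=4\sum_ju_j^2\,,\qquad \sum_{i<j}(u_i+u_j)^3=2\sum_ju_j^3\,,
\]
and therefore
\begin{equation}
\sum_{\pm}\Big(\sum_j\phi(u_j\pm m)-\phi(\pm2m)\Big)-\sum_{i<j}\phi(u_i+u_j)=\pi\ii\Big(2m^2-\sum_ju_j^2\Big)\,.
\end{equation}
The right hand side lies in $2\pi\ii\mathbb{Z}$, because $\sum_ju_j^2\equiv\sum_ju_j\pmod 2$. Thus every term of the sum acquires the same phase as the right hand side of \eqref{main}.

The two-spin weight of \cite{GK} is built from $\varphi_{r,m}(x)=\gamma(\eta+\ii x,[m])$. It is $1/\kappa(\alpha)$ times the product, over $(x,m)=(x_i+x_j,m_i+m_j)$ and $(x,m)=(x_i-x_j,m_i-m_j)$, of
\begin{equation}
\frac{\varphi_{r,m}(x+\ii\alpha)}{\varphi_{r,m}(x-\ii\alpha)}=(-1)^m\,\gamma(\eta-\alpha+\ii x,m)\,\gamma(\eta-\alpha-\ii x,-m)\,,
\end{equation}
where \eqref{shift} and \eqref{inversion} were used. The two signs cancel, which gives $\w_\alpha$ in \eqref{weights}. By \eqref{measure}, the one-spin weight in \eqref{weights} is
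\begin{equation}
\s(\sigma)=\frac{2\varepsilon(m)}{r\sqrt{\omega_1\omega_2}}\,\sinh\frac{2\pi(x-\ii\omega_1m)}{r\omega_1}\,\sinh\frac{2\pi(x+\ii\omega_2m)}{r\omega_2}\,,
\end{equation}
again in agreement with \cite{GK}.

\end{document}
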